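\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\tr}{tr}

\title[Asymptotically conical tangent flows]{A short proof of the uniqueness of asymptotically conical tangent flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chodosh and Schulze proved that if a mean curvature flow of hypersurfaces has a multiplicity-one asymptotically conical tangent flow at a point, then it has no other tangent flow there. We give a short proof, valid for all integral Brakke flows in all dimensions.

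The main step is a \L ojasiewicz--Simon inequality for graphs over the shrinker that are only assumed to be small in the scale-invariant $C^2$ norm. Local regularity theory supplies this smallness on exponentially expanding balls. As a result, the proof needs no asymptotic expansions, no shrinker scale, and no extension-and-improvement argument.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Uniqueness of conical tangent flows}
Huisken's monotonicity formula \cite{Huisken} implies that tangent flows of a mean curvature flow shrink self-similarly \cite{Ilmanen:sing,White:strat}. They are subsequential limits, and one would like to know that they do not depend on the subsequence. In the multiplicity-one case this was shown by Schulze \cite{Schulze} for compact shrinkers, by Colding--Minicozzi \cite{CM} for round cylinders, and by Chodosh--Schulze \cite{CS} for asymptotically conical shrinkers. Here we give a short proof of the last result.

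\begin{theo}[Chodosh--Schulze]\label{thm:unique}
Let $\Sigma^n\subset\RR^{n+1}$ be an asymptotically conical self-shrinker, and let $\cM_\Sigma$ be the flow $t\mapsto\sqrt{-t}\,\Sigma$ with multiplicity one. If an integral $n$-Brakke flow $\cM=(\mu_t)_{t\in(-t_1,0)}$ has $\cM_\Sigma$ as a tangent flow at $(0,0)$, then every tangent flow of $\cM$ at $(0,0)$ equals $\cM_\Sigma$.
\end{theo}

We assume neither an entropy bound nor unit regularity. To state the inequality behind the proof, put
\[
\rho=(4\pi)^{-\frac n2}e^{-|x|^2/4},\qquad F(M)=\int_M\rho,\qquad \phi=\vec H+\tfrac12x^\perp,\qquad r=\sqrt{1+|x|^2}.
\]
For $u\in C^2(\Sigma)$, let $\Gamma_u$ be the normal graph of $u$ over $\Sigma$, and set
\[
\|u\|_*=\sup_\Sigma\big(r^{-1}|u|+|\nabla u|+r|\nabla^2u|\big).
\]

\begin{theo}[\L ojasiewicz--Simon inequality]\label{thm:loj}
There are $\eps>0$, $\theta\in(0,\frac12)$ and $C$, depending only on $\Sigma$, such that every $u\in C^2(\Sigma)$ with $\|u\|_*\le\eps$ satisfies
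\[
|F(\Gamma_u)-F(\Sigma)|^{1-\theta}\le C\Big(\int_{\Gamma_u}|\phi|^2\rho\Big)^{\frac12}.
\]
\end{theo}

\subsection{Earlier work}
The corresponding inequality in \cite[\S4]{CS} is stated for graphs of the form $c(\omega)r+O(r^{-1})$ that are small in a H\"older norm adapted to this expansion. Time slices of the flow are not known in advance to have this form. Much of \cite{CS} (Sections 2, 5, 7 and 8) serves to bridge this gap, by introducing three radii and propagating the expansion out to a radius determined by $\int|\phi|^2\rho$.

Lee--Zhao \cite{LZ} carried the argument over to higher codimension, and Li--Yan--Zhang \cite{LYZ} proved an analogue for Ricci flow. The preprint \cite{OpenAI} treats closed embedded surfaces in $\RR^3$ at the first singular time, allowing cylindrical ends. The last two works also use a radius determined by the size of the gradient or the drop in energy. Theorem \ref{thm:loj} removes the need for such a radius in the present setting. To our knowledge this is the new point.

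Several ideas below are borrowed. The overall method is that of Simon \cite{Simon}, as applied to tangent flows in \cite{Schulze}. From \cite{CS} we take:
\begin{itemize}
\item the Gaussian Sobolev theory, attributed there to J.~Bernstein, and a barrier of linear growth;
\item the use of parabolic Schauder estimates on the ends, which goes back to Kapouleas--Kleene--M\o ller \cite{KKM};
\item the observation \cite[Lemma 9.1]{CS} that control on a fixed ball spreads exponentially fast.
\end{itemize}
A reduction using compactly supported functions in place of Jacobi fields appears in \cite{OpenAI}. Both \cite{LYZ} and \cite{OpenAI} compare with an analytic family in Gaussian norms, and \cite{LYZ} interpolates between different Gaussian weights.

No result of these papers is used. Besides textbook elliptic and parabolic theory, we rely on \L ojasiewicz's finite-dimensional inequality and on the general facts about Brakke flows stated in Section \ref{sec:brakke}.

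\subsection{Idea of the proof of Theorem \ref{thm:unique}}
We first construct a finite-dimensional analytic family of graphs $u_a$ that solve the shrinker equation outside a compact set. This is the only place where H\"older norms occur. An arbitrary graph $u$ is then compared with a suitable $u_a$ by one integration by parts, for which smallness of $\|u\|_*$ suffices. This gives Theorem \ref{thm:loj}.

Next, consider the rescaled flow $M_\tau$. A point $y\in M_\tau$ lies at unit parabolic distance from the origin in the blow-up that corresponds to the earlier time $\tau-2\log r(y)$. The flow $\cM_\Sigma$ is smooth on the whole unit parabolic sphere, including at $t=0$. So if the rescaled flow is close to $\Sigma$ during $[\tau_0,\tau]$, local regularity makes $M_\tau$ a graph with small $\|\cdot\|_*$ norm out to a radius comparable to $R=e^{(\tau-\tau_0)/2}$. Cutting off there adds an error of at most $CR^{-1}$ to the inequality. This error is integrable in $\tau$, so the usual finite-length argument applies.

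\subsection{Organization of the paper}
Section \ref{sec:prelim} collects facts about $\Sigma$ and its graphs, and Section \ref{sec:linear} contains the linear theory. Theorem \ref{thm:loj} is proved in Section \ref{sec:loj} and applied to the flow in Section \ref{sec:local}. Section \ref{sec:unique} proves Theorem \ref{thm:unique}. The formulas for normal graphs are derived in Appendix \ref{app:graphs}. Constants $C$ depend only on $\Sigma$ and, from Section \ref{sec:local} on, also on $\cM$.

\section{Geometric preliminaries}\label{sec:prelim}

\subsection{The space-time track of the shrinker}
Throughout, $\Sigma$ is a smooth, properly embedded hypersurface without boundary on which $\phi\equiv0$. It is \emph{asymptotically conical}: as $t\nearrow0$, the hypersurfaces $\Sigma_t=\sqrt{-t}\,\Sigma$ converge in $C^\infty_{\rm loc}(\RR^{n+1}\setminus\{0\})$, with multiplicity one, to the cone over a smooth closed hypersurface of the unit sphere. Let $\Sigma_0$ be this cone without its vertex, and set
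\[
\cS=\bigcup_{t\le0}\Sigma_t\times\{t\},\qquad \hat r=\sqrt{|x|^2-t}.
\]
Near a point of $\Sigma_0$, the $\Sigma_t$ are graphs with bounded spatial derivatives of every order, and the flow equation then bounds the time derivatives. So $\cS$ is smooth up to $t=0$, and the sets $\cS\cap\{c\le\hat r\le c'\}$ with $c>0$ are compact.

Let $\nu$ be a unit normal of $\Sigma$, let $A=-D\nu$, and let $H=\tr A=-\frac12x\cdot\nu$. Each $y\in\Sigma$ corresponds under parabolic scaling to the point $(y/r,-r^{-2})$ of the compact set $\cS\cap\{\hat r=1\}$. It follows that
\begin{equation}\label{eq:decay}
|\nabla^kA|\le C_kr^{-1-k},
\end{equation}
that $\Sigma$ has polynomial area growth, and that $\{x+s\nu(x):|s|<c\,r(x)\}$ is a tubular neighborhood of $\Sigma$ for some $c>0$.

\subsection{Gaussian norms}
Write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2=L^2(\Sigma,\rho)$. Let $H^1$ be the Sobolev space with norm $\|w\|_1^2=\|w\|^2+\|\nabla w\|^2$, in which $C_c^\infty(\Sigma)$ is dense. Define
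\[
\cL=\Delta-\tfrac12x\cdot\nabla,\qquad L=\cL+\tfrac12+|A|^2.
\]
These operators are symmetric in $L^2$, and the shrinker equation gives $\cL|x|^2=2n-|x|^2$.

\begin{lemm}[cf.\ \cite{Ecker:Sob}]\label{lem:ecker}
We have $\|rw\|\le C\|w\|_1$ for $w\in H^1$, and the inclusion $H^1\subset L^2$ is compact.
\end{lemm}

\begin{proof}
For $w\in C_c^\infty(\Sigma)$, multiply $\cL|x|^2=2n-|x|^2$ by $w^2\rho$ and integrate by parts:
\[
\int_\Sigma(|x|^2-2n)w^2\rho=4\int_\Sigma w\,(x\cdot\nabla w)\,\rho\le\frac12\int_\Sigma|x|^2w^2\rho+8\|\nabla w\|^2.
\]
This proves the inequality. It makes the $L^2$ tails of a bounded subset of $H^1$ uniformly small, so compactness follows from Rellich's theorem.
\end{proof}

\subsection{Graphs over the shrinker}
Let $\|u\|_*$ be small, and write $F(u)=F(\Gamma_u)$. The vector $\nu-q$, with $q=(I-uA)^{-1}\nabla u$, is normal to $\Gamma_u$. Define a function on $\Sigma$ by
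\[
\cN(u)=\phi_{\Gamma_u}\cdot(\nu-q).
\]
The following formulas are derived in Appendix \ref{app:graphs}. First,
\begin{equation}\label{eq:F}
F(u)=\int_\Sigma\ell(x,u,\nabla u)\,\rho,\qquad \ell=\det(I-uA)\sqrt{1+q\cdot q}\;e^{uH-u^2/4}.
\end{equation}
Second, with $m_u=\ell/(1+|q|^2)$ and for $\|w\|_*<\infty$,
\begin{equation}\label{eq:dF}
dF_u(w)=-\int_\Sigma\cN(u)\,w\,m_u\,\rho,\qquad\int_{\Gamma_u}|\phi|^2\rho=\int_\Sigma\cN(u)^2m_u\,\rho.
\end{equation}
Third,
\begin{equation}\label{eq:N}
\cN(u)=Lu+Q(u),\qquad Q(u)=Q_2(u)\cdot\nabla^2u+r^{-1}Q_0(u).
\end{equation}
Here $Q_2$ and $Q_0$ are universal convergent power series in $(u/r,\nabla u)$ whose coefficients are polynomials in the bounded tensors $rA$ and $r^2\nabla A$. The series $Q_2$ has no constant term, and $Q_0$ has no constant or linear term.

\begin{lemm}\label{lem:graphs}
Suppose that $\|u\|_*,\|v\|_*\le\eps$ with $\eps$ small, and let $w=u-v$. Then, with $C$ independent of $\eps$:
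\begin{enumerate}
\item[(i)] $|\cN(u)|\le Cr$ and $C^{-1}e^{-\eps^2r^2/4}\le m_u\le C$;
\item[(ii)] $|F(u)-F(v)|\le C\|\cN(v)\|\,\|w\|+C\|w\|_1^2$;
\item[(iii)] $|\langle Q(u)-Q(v),w\rangle|\le C\eps\|w\|_1^2$.
\end{enumerate}
\end{lemm}

\begin{proof}
Part (i) follows from the formulas, since $|uA|\le C\eps$ by \eqref{eq:decay}.

On the convex set $\{|z|\le\eps r,\ |p|\le\eps\}$, the function $\ell(x,z,p)$ has uniformly bounded second derivatives in $(z,p)$, because $|zH|\le C$ and $(1+z^2)e^{-z^2/4}$ is bounded. Hence $|F(u)-F(v)-dF_v(w)|\le C\|w\|_1^2$. Now (ii) follows from \eqref{eq:dF} and (i).

By \eqref{eq:decay} and \eqref{eq:N}, we have $|Q_2(u)|+|\nabla(Q_2(u))|\le C\eps$ and
\[
|Q(u)-Q(v)-Q_2(u)\cdot\nabla^2w|\le C\eps(|w|+|\nabla w|).
\]
Integrate the term $w\,Q_2(u)\cdot\nabla^2w\,\rho$ by parts once. There is no contribution from infinity, since all factors other than $\rho$ grow at most polynomially. The left side of (iii) is therefore at most $C\eps\int_\Sigma(|\nabla w|^2+r^2w^2)\rho$, and Lemma \ref{lem:ecker} applies.
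\end{proof}

\section{Linear estimates}\label{sec:linear}

\subsection{A coercive modification of $L$}
Let $\Lambda=\frac32+\sup|A|^2$. By Lemma \ref{lem:ecker}, the unit ball of $H^1$ is covered by finitely many $L^2$-balls of radius $(2\Lambda)^{-1/2}$ with centers in $C_c^\infty(\Sigma)$. Let $K\subset C_c^\infty(\Sigma)$ be the span of the centers, and let $\Pi:L^2\to K$ be the orthogonal projection. Then $\Lambda\|w-\Pi w\|^2\le\frac12\|w\|_1^2$. So the bilinear form of the operator $\Lambda\Pi-L$,
\[
\cB(v,w)=\langle\nabla v,\nabla w\rangle-\big\langle(\tfrac12+|A|^2)v,w\big\rangle+\Lambda\langle\Pi v,w\rangle,
\]
satisfies
\begin{equation}\label{eq:coercive}
\cB(w,w)\ge\|w\|_1^2-\Lambda\|w-\Pi w\|^2\ge\tfrac12\|w\|_1^2\qquad\text{for all }w\in H^1.
\end{equation}

\subsection{H\"older spaces}
Fix $\alpha\in(0,1)$. We regard a tensor field $T$ on $\Sigma$ as a map into a tensor power of $\RR^{n+1}$, and extend it to $\cS\cap\{t<0\}$ by $T^\sharp(x,t)=T(x/\sqrt{-t})$. Let $\|T\|_\alpha$ be the usual parabolic $C^{0,\alpha}$ norm of $T^\sharp$ on $\cS\cap\{t<0,\ 1\le\hat r\le2\}$. By homogeneity, any other such annulus gives an equivalent norm. This norm controls $\sup_\Sigma|T|$, and $\|T\otimes T'\|_\alpha\le\|T\|_\alpha\|T'\|_\alpha$.

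Let $X$ and $Y$ be the Banach spaces of functions on $\Sigma$ with norms
\[
\|u\|_X=\|u/r\|_\alpha+\|\nabla u\|_\alpha+\|r\nabla^2u\|_\alpha,\qquad\|h\|_Y=\|rh\|_\alpha.
\]
Then $\|u\|_*\le\|u\|_X$ and $K\subset Y\subset L^2$.

The tensors $(rA)^\sharp=\hat rA_{\Sigma_t}$ and $(r^2\nabla A)^\sharp=\hat r^2\nabla A_{\Sigma_t}$ are smooth on $\cS$, so $\|rA\|_\alpha$ and $\|r^2\nabla A\|_\alpha$ are finite. By \eqref{eq:N} and the product inequality, $Q$ is given near $0$ by a convergent power series from $X$ to $Y$ with no constant or linear term.

\subsection{Solving the linear equation}

\begin{prop}\label{prop:linear}
There is a bounded linear map $G:Y\to X$ with $(\Lambda\Pi-L)Gh=h$.
\end{prop}

\begin{proof}
Let $\|h\|_Y\le1$. By \eqref{eq:coercive} and the Lax--Milgram theorem, $(\Lambda\Pi-L)u=h$ has a unique weak solution $u\in H^1$, and $\|u\|_1\le C$. Hence $\|Lu\|_Y=\|\Lambda\Pi u-h\|_Y\le C$. By local elliptic estimates, $u\in C^{2,\alpha}_{\rm loc}$ and $|u|$ is bounded on each compact set by a constant independent of $h$. We must show that $\|u\|_X\le C$.

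We first prove that $|u|\le Cr$. From $\cL r^2=2n+1-r^2$ and \eqref{eq:decay} we get $Lr=O(r^{-1})$. So the positive function $\beta=r-\frac12$ has $L\beta=-\frac14+O(r^{-1})$. Fix $r_0$ such that, on $\{r\ge r_0\}$, we have $L\beta\le-\frac18$ and all elements of $K$ vanish. For a large constant $C_0$, the function $v=\pm u-C_0\beta$ is negative on $\{r\le r_0\}$ and has $Lv\ge0$ on $\{r\ge r_0\}$. Its positive part $v_+$ lies in $H^1$ and has $\Pi v_+=0$. Therefore
\[
\tfrac12\|v_+\|_1^2\le\cB(v_+,v_+)=-\langle Lv,v_+\rangle\le0,
\]
and so $|u|\le C_0\beta$.

Now set $\hat u=\sqrt{-t}\,u^\sharp=\hat r\,(u/r)^\sharp$, and let $\partial_t$ be the time derivative along the normal motion of $\Sigma_t$. Under this motion, $y=x/\sqrt{-t}\in\Sigma$ has velocity $y^T/(-2t)$, where $y^T$ is the tangential part of $y$. Consequently
\[
\big(\partial_t-\Delta_{\Sigma_t}-|A_{\Sigma_t}|^2\big)\hat u=-(-t)^{-\frac12}(Lu)^\sharp=-\hat r^{-1}(rLu)^\sharp.
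\]
In local graph coordinates on $\cS$, this is a uniformly parabolic equation whose coefficients are smooth up to $t=0$. On $\{\frac12\le\hat r\le3\}$ we have bounded $\hat u$ in $C^0$ and the right side in $C^{0,\alpha}$.

Cover the compact set $\cS\cap\{1\le\hat r\le2\}$ by finitely many small backward parabolic cylinders, and apply the interior Schauder estimate \cite[Chapter IV]{Lieberman} on each. For a cylinder with top at $t=0$, apply it up to time $t'<0$ and let $t'\nearrow0$. This bounds the parabolic $C^{0,\alpha}$ norms of
\[
\hat u=\hat r\,(u/r)^\sharp,\qquad\nabla\hat u=(\nabla u)^\sharp,\qquad\nabla^2\hat u=\hat r^{-1}(r\nabla^2u)^\sharp
\]
on $\{t<0,\ 1\le\hat r\le2\}$. Thus $\|u\|_X\le C$.
\end{proof}

\section{The \L ojasiewicz--Simon inequality: proof of Theorem \ref{thm:loj}}\label{sec:loj}

\begin{lemm}\label{lem:family}
For $a$ in a neighborhood of $0$ in $K$, there is $u_a\in X$ with $\|u_a\|_X\le C\|a\|$ and
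\begin{equation}\label{eq:family}
\cN(u_a)=\Lambda(\Pi u_a-a).
\end{equation}
The function $f(a)=F(u_a)$ is real analytic, and $|\nabla f(a)|\le C\|\cN(u_a)\|$.
\end{lemm}

\begin{proof}
Complexify $K$, $X$ and $Y$. Since $Q$ vanishes to second order at $0$, the map
\[
u\mapsto G\big(\Lambda a+Q(u)\big)
\]
is, for all small $a$, a $\frac12$-contraction of a fixed small ball in $X$. Its fixed point $u_a$ solves \eqref{eq:family}, satisfies $\|u_a\|_X\le C\|a\|$, and is real when $a$ is real. The iterates starting from $0$ are holomorphic in $a$ and converge uniformly, so $a\mapsto u_a\in X$ is holomorphic.

For small complex $a$, the integrand $\ell(x,u_a,\nabla u_a)\rho$ in \eqref{eq:F} is holomorphic in $a$ and bounded by $Ce^{|u_a|^2/4}\rho\le Ce^{-|x|^2/8}$. So $f$ is holomorphic. For real $a$ we have $\partial_af=dF_{u_a}(\partial_au_a)$, and $\|\partial_au_a\|\le C\|\partial_au_a\|_X\le C$ near $a=0$. The gradient bound now follows from \eqref{eq:dF} and Lemma \ref{lem:graphs}(i).
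\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loj}]
Since $f$ is real analytic, \L ojasiewicz's inequality \cite{Loj} provides $\kappa\in(0,\frac14]$ such that
\begin{equation}\label{eq:finite}
|f(a)-f(0)|^{1-2\kappa}\le C|\nabla f(a)|\qquad\text{for $a$ near $0$}.
\end{equation}

Let $\|u\|_*\le\eps$, and put $a=\Pi u$ and $w=u-u_a$. Then $\|a\|\le C\eps$ and $\|u_a\|_*\le C\eps$. Equation \eqref{eq:family} reads $\cN(u_a)=-\Lambda\Pi w$, so \eqref{eq:N} gives
\[
(\Lambda\Pi-L)w=Q(u)-Q(u_a)-\cN(u).
\]
Pair this with $w$. By \eqref{eq:coercive} and Lemma \ref{lem:graphs}(iii),
\[
\tfrac12\|w\|_1^2\le C\eps\|w\|_1^2+\|\cN(u)\|\,\|w\|.
\]
For small $\eps$ we obtain $\|w\|_1\le C\|\cN(u)\|$, and hence also $\|\cN(u_a)\|\le C\|\cN(u)\|$. Lemmas \ref{lem:graphs}(ii) and \ref{lem:family} then yield
\[
|F(u)-f(a)|\le C\|\cN(u)\|^2,\qquad|\nabla f(a)|\le C\|\cN(u)\|.
\]
Combine these with \eqref{eq:finite}. As $f(0)=F(\Sigma)$, $\|\cN(u)\|\le C$ and $2(1-2\kappa)\ge1$, we get
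\begin{equation}\label{eq:loj-N}
|F(u)-F(\Sigma)|^{1-2\kappa}\le C\|\cN(u)\|.
\end{equation}

It remains to pass from the Gaussian weight on $\Sigma$ to the one on $\Gamma_u$. By H\"older's inequality,
\[
\|\cN(u)\|^2\le\Big(\int_\Sigma\cN(u)^2m_u\,\rho\Big)^{1-\kappa}\Big(\int_\Sigma\cN(u)^2m_u^{1-\frac1\kappa}\rho\Big)^{\kappa}.
\]
If $\eps^2\le\kappa/2$, the last integrand is at most $Cr^2e^{-r^2/8}$ by Lemma \ref{lem:graphs}(i). The first integral equals $\int_{\Gamma_u}|\phi|^2\rho$ by \eqref{eq:dF}. So \eqref{eq:loj-N} gives the theorem with $\theta=\kappa/(1-\kappa)$.
\end{proof}

\section{Localizing the inequality along the flow}\label{sec:local}

From now on $\cM$ is as in Theorem \ref{thm:unique}. After a parabolic dilation we may assume that $t_1>2$. We identify a hypersurface with its multiplicity-one area measure. For $\tau\ge0$, let $M_\tau$ be the measure $\mu_{-e^{-\tau}}$ dilated by the factor $e^{\tau/2}$. The parabolic dilation of $\cM$ by $e^{\sigma/2}$ is then the flow $t\mapsto\sqrt{-t}\,M_{\sigma-\log(-t)}$.

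\subsection{Standard facts about Brakke flows}\label{sec:brakke}
We use the following.

\smallskip
(B1) \emph{Localized monotonicity} \cite{Huisken,Ecker:book,Ilmanen:sing}. Let $\zeta_\tau=\big(1-e^{-\tau}(|x|^2-2n)\big)_+^3$, and set
\[
\Theta(\tau)=\int\zeta_\tau\,\rho\,dM_\tau,\qquad D(\tau)=\Big(\int\zeta_\tau|\phi|^2\rho\,dM_\tau\Big)^{\frac12}.
\]
Then $\Theta(\tau')+\int_\tau^{\tau'}D^2\le\Theta(\tau)$ for $\tau\le\tau'$. Also, $\mu_t(B_s(x))\le Cs^n$ for $t\in[-1,0)$ and $|x|,s\le2n$. In particular, $M_\tau(B_s\cap\spt\zeta_\tau)\le Cs^n$ for all $s>0$.

\smallskip
(B2) \emph{Tangent flows} \cite{Ilmanen:sing,White:strat}. Every sequence $\sigma_i\to\infty$ has a subsequence along which the dilations of $\cM$ by $e^{\sigma_i/2}$ converge, as measures for every $t<0$, to a self-similar flow $\sqrt{-t}\,M'$. Moreover, $F(M')=\lim_{\tau\to\infty}\Theta(\tau)$. In our situation this limit is $F(\Sigma)$, so that
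\[
E(\tau):=\Theta(\tau)-F(\Sigma)\searrow0.
\]

\smallskip
(B3) \emph{Consequences of Brakke's inequality} \cite{Brakke,Ilmanen:ell}. The map $t\mapsto\mu_t$ is weakly continuous at all but countably many times, which we exclude by speaking of \emph{continuity times}. By comparison with spheres, $\spt\mu_{t+h}$ lies within distance $\sqrt{2nh}$ of $\spt\mu_t$. For $0\le\chi\in C_c^\infty(\RR^{n+1})$ and large $\tau\le\tau'$, the rescaled form of Brakke's inequality gives
\begin{equation}\label{eq:drift}
\int\chi\rho\,dM_{\tau'}-\int\chi\rho\,dM_\tau\le\int_\tau^{\tau'}\!\!\int\big(\nabla\chi\cdot\phi-\chi|\phi|^2\big)\rho\,dM_s\,ds\le C_\chi\int_\tau^{\tau'}D.
\end{equation}

\smallskip
(B4) \emph{Brakke's regularity theorem} \cite{Brakke,KT,Tonegawa}; see also \cite[Lemma 2.1]{Schulze}. If integral Brakke flows converge to a smooth multiplicity-one flow in an open subset of space-time, then the convergence is smooth, with multiplicity one, on compact subsets.

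\smallskip
(B5) \emph{Regularity up to the final time} \cite[Theorem 1.1 and the discussion after it]{ST}; see also \cite{DGS}, and \cite{White:reg} for smooth flows. Write $U_s=B^n_s\times\RR$. For each $\lambda$ there is $\eta_0>0$ with the following property. Let $(\tilde\mu_t)_{t\in(-2,0]}$ be an integral $n$-Brakke flow in $U_3$ such that
\[
\sup_t\tilde\mu_t(U_3)\le\lambda,\qquad\tilde\mu_{-4/5}(U_1)\le\tfrac54|B_1^n|,\qquad0\in\spt\tilde\mu_0,
\]
and $\spt\tilde\mu_t\subset\{|x_{n+1}|\le\eta_0\}$ for $t\in[-1,0]$. Then in $U_{1/2}\times[-\frac14,0)$ the flow is the multiplicity-one graph of a smooth function, whose space-time derivatives of each order $k$ are bounded in terms of $k$, $n$ and $\lambda$.

\smallskip
We apply the last two facts in the following form.

\begin{lemm}\label{lem:reg}
Suppose that $\sigma_i\to\infty$ and $M_{\sigma_i}\to\Sigma$ as measures. Let $(\mu^i_t)$ be the parabolic dilation of $\cM$ by $e^{\sigma_i/2}$.
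\begin{enumerate}
\item[(a)] $M_{\sigma_i+s}\to\Sigma$ locally smoothly with multiplicity one, uniformly for bounded $s$.
\item[(b)] Let $t_i<0$ be a continuity time of $(\mu^i_t)$, let $x_i\in\spt\mu^i_{t_i}$, and suppose that $(x_i,t_i)\to(\bar x,\bar t)\ne(0,0)$. Then $\bar x\in\Sigma_{\bar t}$, and in a fixed ball about $\bar x$ the measures $\mu^i_{t_i}$ converge smoothly with multiplicity one to $\Sigma_{\bar t}$.
\end{enumerate}
\end{lemm}

\begin{proof}
By (B2), the flows $(\mu^i_t)$ converge to $\cM_\Sigma$. By (B4), the convergence is smooth on compact subsets of $\{t<0\}$. This proves (a), and also (b) when $\bar t<0$.

Let $\bar t=0$. For $t\in(-h,0)$, the support of $\mu^i_t$ lies within $\sqrt{2nh}$ of that of $\mu^i_{-h}$. As $h>0$ is arbitrary, it follows that near $\bar x$ the support of $\mu^i_t$ lies within $o(1)$ of $\Sigma_t$, uniformly in $t\in[-1,0)$. In particular $\bar x\in\Sigma_0$.

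Now translate $(x_i,t_i)$ to the origin, rotate $T_{\bar x}\Sigma_0$ to $\RR^n$, dilate parabolically by a large factor independent of $i$, and keep only the part in $U_3\cap\{|x_{n+1}|<1\}$. Since $\cS$ is smooth at $(\bar x,0)$, the hypotheses of (B5) hold for large $i$. Indeed, the first mass bound comes from (B1), the second from smooth convergence at negative times, and the height bound from the previous paragraph.

So near $\bar x$ the flows are graphs with uniformly bounded space-time derivatives on an interval $[t_i-c,t_i)$, with $c>0$ fixed. By continuity, the same holds at time $t_i$. These bounds and the convergence at negative times give (b).
\end{proof}

\subsection{Graphicality on expanding balls}
Fix a metric that induces weak convergence of Radon measures on $\RR^{n+1}$, and let $\bd(\tau)$ be the distance from $M_\tau$ to $\Sigma$.

\begin{prop}\label{prop:graph}
For every $\eps>0$ there is $\delta>0$ with the following property. Suppose that $\tau$ is a continuity time and that
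\begin{equation}\label{eq:hyp}
\tau_0\ge\delta^{-1},\qquad R:=e^{(\tau-\tau_0)/2}\ge\delta^{-1},\qquad\bd\le\delta\ \text{ on }[\tau_0,\tau].
\end{equation}
Then $M_\tau=\Gamma_u$ in $B_{R/4}$ for some $u\in C_c^\infty(\Sigma)$ with $\|u\|_*\le\eps$.
\end{prop}

\begin{proof}
Consider sequences $\tau_{0,i}$, $\tau_i$, $R_i$ that satisfy the hypotheses with $\delta_i\to0$. It suffices to prove the conclusion for large $i$. Let $Z_i=\spt M_{\tau_i}\cap\{r\le R_i\}$.

Take any points $y_i\in Z_i$, and put
\[
r_i=r(y_i),\qquad\sigma_i=\tau_i-2\log r_i,\qquad(x_i,t_i)=(y_i/r_i,-r_i^{-2}).
\]
Then $\sigma_i\in[\tau_{0,i},\tau_i]$, so Lemma \ref{lem:reg} applies to $\sigma_i$. In its notation, $\mu^i_{t_i}=r_i^{-1}M_{\tau_i}$. Since $|x_i|^2-t_i=1$, a subsequence of $(x_i,t_i)$ converges to some $(\bar x,\bar t)\ne(0,0)$. Near $\bar x$, both $r_i^{-1}M_{\tau_i}$ and $r_i^{-1}\Sigma=\Sigma_{t_i}$ converge smoothly to $\Sigma_{\bar t}$.

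Fix a small $\eta>0$. As the $y_i$ were arbitrary, undoing the scaling shows the following for large $i$. Near each point of $Z_i$, the measure $M_{\tau_i}$ is a smooth multiplicity-one normal graph over an open subset of $\Sigma$, given by a function $v$ with
\begin{equation}\label{eq:v}
r^{-1}|v|+|\nabla v|+r|\nabla^2v|\le\eta.
\end{equation}

Let $\pi$ be the projection of the tubular neighborhood onto $\Sigma$, and let $\Omega_i=\Sigma\cap B_{R_i/2}$. The set $Z_i$ is compact, and its points over $\Omega_i$ have $r<R_i$. So $\pi:Z_i\cap\pi^{-1}(\Omega_i)\to\Omega_i$ is a proper local diffeomorphism, and the number of preimages is locally constant on $\Omega_i$. Each component of $\Omega_i$ contains a point at which $|x|$ is smallest, and there $|x|=|x\cdot\nu|\le2\sup|H|$. Over this fixed compact part of $\Sigma$ there is exactly one preimage, by Lemma \ref{lem:reg}(a) applied to $\tau_i$. Hence there is exactly one everywhere, and $v$ is a function on all of $\Omega_i$.

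Finally, let $u=\chi(|x|/R_i)\,v$, where $\chi$ is a fixed cutoff function equal to $1$ on $[0,\frac13]$ and supported in $[0,\frac12)$. By \eqref{eq:decay} and \eqref{eq:v}, $\|u\|_*\le C\eta$, and $M_{\tau_i}=\Gamma_u$ in $B_{R_i/4}$. Take $\eta\le\eps/C$.
\end{proof}

\begin{coro}\label{cor:loj}
For all sufficiently small $\delta>0$ and almost every $\tau$, the hypothesis \eqref{eq:hyp} implies that
\[
E(\tau)^{1-\theta}\le C\big(D(\tau)+R^{-1}\big).
\]
\end{coro}

\begin{proof}
Take $\eps$ from Theorem \ref{thm:loj} and $u$ from Proposition \ref{prop:graph}. Since $e^{-\tau}\le R^{-2}$, on $B_{R/4}$ we have $\zeta_\tau\ge\frac12$ and $|\zeta_\tau-1|\le CR^{-2}r^2$. The integrals of $\zeta_\tau\rho$ over $M_\tau\setminus B_{R/4}$ and of $(1+|\phi|^2)\rho$ over $\Gamma_u\setminus B_{R/4}$ are Gaussian tails. By (B1) and Lemma \ref{lem:graphs}(i), they are at most $CR^{-2}$. Thus
\[
|\Theta(\tau)-F(\Gamma_u)|\le CR^{-2},\qquad\int_{\Gamma_u}|\phi|^2\rho\le2D(\tau)^2+CR^{-2}.
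\]
Now apply Theorem \ref{thm:loj}, and note that $R^{-2(1-\theta)}\le R^{-1}$.
\end{proof}

\section{Uniqueness of the tangent flow: proof of Theorem \ref{thm:unique}}\label{sec:unique}

By (B2), it suffices to show that $\bd(\tau)\to0$. Suppose not, and fix $\delta<\limsup_{\tau\to\infty}\bd(\tau)$ small enough for Corollary \ref{cor:loj}.

By assumption, $\bd(s_k)\to0$ for some $s_k\to\infty$. By Lemma \ref{lem:reg}(a), we can choose $T_k\to\infty$ so that $\bd\to0$ uniformly on $[s_k,s_k+T_k]$. Let
\[
\tau_k=s_k+T_k,\qquad\tau_k'=\inf\{\tau\ge\tau_k:\bd(\tau)>\delta\}<\infty.
\]
For large $k$, Corollary \ref{cor:loj} applies at almost every $\tau\in(\tau_k,\tau_k')$, with $\tau_0=s_k$ and $R=e^{(\tau-s_k)/2}$.

The function $E$ is nonnegative and nonincreasing, and $E'\le-D^2$ almost everywhere. At almost every time in $(\tau_k,\tau_k')$ where $D>R^{-1}$, we therefore have $E>0$ and $E^{1-\theta}\le CD$, so that
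\[
-(E^\theta)'\ge\theta E^{\theta-1}D^2\ge C^{-1}D.
\]
At the remaining times $D\le R^{-1}$. Hence $D\le-C(E^\theta)'+R^{-1}$ almost everywhere, and
\begin{equation}\label{eq:length}
\int_{\tau_k}^{\tau_k'}D\le CE(\tau_k)^\theta+2e^{-T_k/2}\longrightarrow0.
\end{equation}

Let $M'$ be any subsequential limit of $M_{\tau_k'}$. Since $M_{\tau_k}\to\Sigma$, the estimates \eqref{eq:drift} and \eqref{eq:length} show that $M'\le\Sigma$ as measures. But $F(M')=F(\Sigma)$ by (B2), so $M'=\Sigma$. Thus $\bd(\tau_k')\to0$. By Lemma \ref{lem:reg}(a), $\bd<\delta$ on $[\tau_k',\tau_k'+1]$ for large $k$. This contradicts the definition of $\tau_k'$ and proves Theorem \ref{thm:unique}. \qed

\appendix

\section{Formulas for normal graphs}\label{app:graphs}

We derive \eqref{eq:F}--\eqref{eq:N}. Parametrize $\Gamma_u$ by $\Phi=x+u\nu$, and let $e_i$ be an orthonormal frame on $\Sigma$. Then $\nabla_i\Phi=(I-uA)e_i+u_i\nu$. So $\nu-q$ is normal to $\Gamma_u$, the induced metric is
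\[
g=(I-uA)^2+\nabla u\otimes\nabla u,
\]
and the area element is $\det(I-uA)\sqrt{1+|q|^2}$. Since $x\cdot\nu=-2H$, we have $|\Phi|^2=|x|^2-4uH+u^2$. This gives \eqref{eq:F}.

The vector $\phi$ is normal to $\Gamma_u$, so $\phi=\cN(u)(\nu-q)/(1+|q|^2)$. Hence
\[
\phi\cdot\nu=\frac{\cN(u)}{1+|q|^2},\qquad|\phi|^2=\frac{\cN(u)^2}{1+|q|^2}.
\]
The first variation of $F$ along the vector field $w\nu$ is $-\int_{\Gamma_u}w\,(\phi\cdot\nu)\,\rho$, and \eqref{eq:dF} follows. The Gaussian weight justifies this formula for $w$ of linear growth.

Differentiating once more,
\[
\nabla^2_{ij}\Phi=\big(u_{ij}+A_{ij}-u(A^2)_{ij}\big)\nu-u_iAe_j-u_jAe_i-u(\nabla_iA)e_j,
\]
and $\vec H_{\Gamma_u}\cdot(\nu-q)=g^{ij}\,\nabla^2_{ij}\Phi\cdot(\nu-q)$. Differentiating the shrinker equation gives $Ax^T=2\nabla H$. As $q=\nabla u+uAq$, it follows that
\[
\tfrac12\Phi\cdot(\nu-q)=-H+\tfrac12(u-x\cdot\nabla u)-u\nabla_qH.
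\]
Adding the two contributions and using the Codazzi equation, we find
\begin{align*}
\cN(u)={}&g^{ij}\Big(u_{ij}+A_{ij}-u(A^2)_{ij}+2u_i(Aq)_j+u\nabla_qA_{ij}\Big)\\
&-H-u\nabla_qH+\tfrac12(u-x\cdot\nabla u).
\end{align*}
The terms $q$ and $g^{-1}$ are power series in $uA=(u/r)(rA)$ and $\nabla u$, with $g^{-1}=I+2uA$ up to quadratic terms. So $\cN(0)=0$, and the linear part of $\cN$ is $L$. Put $Q_2=g^{-1}-I$. Each remaining nonlinear term contains exactly one factor among $A$, $uA^2$ and $u\nabla A$, multiplied by a power series in $uA$ and $\nabla u$. These three factors equal $r^{-1}$ times $rA$, $(u/r)(rA)^2$ and $(u/r)(r^2\nabla A)$, respectively. This proves \eqref{eq:N}.

\end{document}
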